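# Loop soup percolation and its correlation length in dimensions three, four and five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the correlation length of the subcritical Brownian loop soup on the cable system of $\mathbb Z^d$ for $d=3,4,5$. At intensity $1/2-\varepsilon$ it has order $\varepsilon^{-2/(d-2)}$. Up to this distance, the one-arm and two-point probabilities are comparable to their critical values. Beyond it, they are smaller by a power of the rescaled distance, with an exponent independent of $\varepsilon$. It follows that the subcritical gap exponent is $(d+2)/(d-2)$. In dimension five the mean cluster size is at least of order $\varepsilon^{-4/3}$, which rules out mean-field behaviour. The proof rests on estimates for the critical soup that hold uniformly over arbitrary killing sets.

## 1 Introduction and discussion of main results

A classical theorem of Kesten [14] describes how planar Bernoulli percolation departs from its critical point. A small change of the parameter is invisible up to a certain distance, the correlation length. This distance is reached when the change is expected to affect one pivotal edge. Between the plane and the upper critical dimension, such a length has been computed for very few models. We compute it for the subcritical Brownian loop soup on the cable system of $\mathbb Z^d$, $d=3,4,5$.

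The loop soup of Lawler and Werner [17] is a Poisson collection of loops, and its clusters are formed by chains of intersecting loops. On the cable system of $\mathbb Z^d$, the critical intensity is $1/2$, by results of Lupu [19] and of Chang, Du and Li [7]. At that intensity the clusters are the sign clusters of the Gaussian free field. This has led to a detailed critical theory, including one-arm exponents [2, 9, 12] and scaling limits [6].

The free field does not describe nearby intensities. On trees, Mönch [21] overcomes this with an exact connection formula, which relies on the uniqueness of paths. On $\mathbb Z^d$, the subcritical phase of the discrete or cable soup has been studied at fixed intensity by Chang and Sapozhnikov [8], Betz, Drewitz, Klippel and Mönch [1], Gao [13] and Vogel [22]. To our knowledge, the scale on which a subcritical soup ceases to look critical has not been identified in dimensions three to five.

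Theorem 1.1 identifies this scale and bounds the connection probabilities on both sides of it. Corollary 1.2 gives the resulting critical exponents.

### 1.1 The model and the main theorem

Throughout, $d\in\{3,4,5\}$ and
$$a=\frac{d-2}{2}.$$
Constants $c,C$ are positive and depend only on $d$, unless indicated otherwise. We write $f\asymp h$ if $cf\le h\le Cf$.

Let $\widetilde{\mathbb Z}^d$ be the cable system of $\mathbb Z^d$ with unit conductances and no killing. We draw each cable as a unit segment in $\mathbb R^d$, and measure distances and diameters in the supremum norm $|\cdot|$. For $x\in\mathbb Z^d$, the box $B(x,r)$ consists of the cable points within distance $r$ of $x$, and $B_r=B(0,r)$. If $Q=B(x,r)$, then $kQ=B(x,kr)$. Sums over the points of a box run over its vertices. The Green function is $g$, and
$$g(x):=g(0,x)\asymp(1+|x|)^{-2a}.$$

Let $\widetilde\nu$ be the Brownian loop measure in the normalization of [19]. Under $\mathbb P_\alpha$, the soup is a Poisson process with intensity $\alpha\widetilde\nu$. We use the same letter for a loop and its trace. We write $A\leftrightarrow A'$ if these sets intersect or some cluster meets both. Let $\mathcal C_0$ be the cluster of the origin, and put
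$$\pi_\alpha(R)=\mathbb P_\alpha(\mathcal C_0\not\subset B_R),\qquad p_\alpha(x)=\mathbb P_\alpha(0\leftrightarrow x).$$
For $R\ge1$ and $x\in\mathbb Z^d\setminus\{0\}$, the critical values satisfy
$$\pi_{1/2}(R)\asymp R^{-a},\qquad p_{1/2}(x)\asymp|x|^{-2a}.\tag{1.1}$$
The first estimate is due to Cai and Ding [2]; see also [12] for $d=3$ and [9] for the lower bound. The second follows from Lupu's formula (2.8).

For $\alpha\in[1/4,1/2)$, define
$$\varepsilon=\frac12-\alpha,\qquad \xi=\varepsilon^{-1/a}=\Bigl(\frac12-\alpha\Bigr)^{-2/(d-2)}.$$

**Theorem 1.1.** *There is $\eta=\eta(d)\in(0,a/2]$ such that, for all $\alpha\in[1/4,1/2)$, all integers $R\ge1$ and all $x\in\mathbb Z^d\setminus\{0\}$,*
$$c\Bigl(1\wedge\frac{\xi}{R}\Bigr)^{a}\le\frac{\pi_\alpha(R)}{\pi_{1/2}(R)}\le C\Bigl(1\wedge\frac{\xi}{R}\Bigr)^{\eta},\tag{1.2}$$
$$c\Bigl(1\wedge\frac{\xi}{|x|}\Bigr)^{2a}\le\frac{p_\alpha(x)}{p_{1/2}(x)}\le C\Bigl(1\wedge\frac{\xi}{|x|}\Bigr)^{2\eta}.\tag{1.3}$$

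The correlation length exponent is therefore $2$, $1$ and $2/3$ in dimensions three, four and five. Large loops prevent exponential decay, as the lower bounds show. Thus $\xi$ is the scale at which the critical power law gives way to faster decay.

The theorem does not determine the exact decay beyond $\xi$, and $\eta$ is not explicit. We do not treat intensities above $1/2$ or dimensions $d\ge6$.

### 1.2 Characteristic length and cluster sizes

In analogy with [14], define the characteristic length
$$L_\delta(\alpha)=\min\{R\ge1:\pi_\alpha(R)\le\delta\,\pi_{1/2}(R)\}.$$
Let $|\mathcal C_0|$ be the number of vertices of $\mathcal C_0$, and let $\operatorname{rad}\mathcal C_0=\sup\{|y|:y\in\mathcal C_0\}$.

**Corollary 1.2.** *Let $\alpha\in[1/4,1/2)$.*

*(i) For sufficiently small $\delta>0$ and for $a<s<a+\eta$,*
$$L_\delta(\alpha)\asymp\varepsilon^{-2/(d-2)},\qquad \mathbb E_\alpha\bigl[(\operatorname{rad}\mathcal C_0)^s\bigr]\asymp\varepsilon^{1-2s/(d-2)},$$
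*with constants that may also depend on $\delta$ and $s$.*

*(ii) Put $n_*=\varepsilon^{-(d+2)/(d-2)}$. Then*
$$\mathbb P_\alpha(|\mathcal C_0|\ge n)\le Cn^{-\frac{d-2}{d+2}}\Bigl(1\wedge\frac{n_*}{n}\Bigr)^{\frac{2\eta}{d+2}}\qquad(n\ge1),$$
*and this probability is at least $cn^{-(d-2)/(d+2)}$ for $1\le n\le cn_*$.*

*(iii) If $d=5$, then $\mathbb E_\alpha|\mathcal C_0|\ge c\,\varepsilon^{-4/3}$.*

Part (ii) identifies the gap exponent as $(d+2)/(d-2)$. Part (iii) excludes the mean-field order $\varepsilon^{-1}$. In dimensions three and four the mean cluster size is infinite by (1.3).

The lower bounds come from a stability estimate that is uniform in the target.

**Proposition 1.3.** *For every finite $A\subset\mathbb Z^d$ and every $\alpha\in[1/4,1/2)$,*
$$\mathbb P_{1/2}(0\leftrightarrow A)\le C\,\mathbb P_\alpha(0\leftrightarrow A)+C\varepsilon.$$

### 1.3 Comparison with trees, Gaussian levels and deletion of small loops

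Let $\rho$ be the normalized Green function of two points. On a tree, the connection probability is comparable to $\rho^{2(1-\alpha)}$ [21]. It departs from its critical value when the Green distance $-\log\rho$ reaches order $1/\varepsilon$. By (1.3), on $\mathbb Z^d$ this already happens at $\rho\asymp\varepsilon^2$.

One can also leave criticality by changing the level of the free field. Drewitz, Prévost and Rodriguez [11] obtain near-critical exponents for that perturbation, using an explicit law for the cluster capacity. The value $2/(d-2)$ was predicted by Weinrib [23] for percolation with the correlations of the free field. Theorem 1.1 shows that the intensity parameter has this exponent too, although no explicit law is available for it.

The closest earlier work is that of Cai and Ding. In [4] they show that a critical arm of length $R$ has of order $R^a$ pivotal edges. Kesten's principle then suggests $\varepsilon\xi^a\asymp1$. In [5] they delete all loops that lie inside an edge and cover its middle third, and prove that the crossing exponent strictly increases. That perturbation has fixed strength. We let its strength tend to zero, delete loops of all sizes, and locate the crossover up to constants.

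Our upper bounds also use pivotal loops, but we prove the required moment estimates directly. Lemmas 2.4 and 2.5 are related to the quasi-multiplicativity estimates of [3]. The idea of exploring a cluster and applying the critical two-point formula in its complement comes from [7].

The proofs occupy Section 2. Subsections 2.1–2.3 establish the critical estimates. Subsection 2.4 proves Proposition 1.3 and the lower bounds in Theorem 1.1. Subsections 2.5 and 2.6 prove the upper bounds, and Subsection 2.7 proves Corollary 1.2.

## 2 Proofs

We obtain the soup at intensity $\alpha$ by deleting each loop of the critical soup independently with probability $2\varepsilon$. Suppose we explore a cluster of the retained loops. All loops that avoid it, retained or deleted, then form an exactly critical soup killed on that cluster. We therefore need critical estimates that hold however irregular the killing set is.

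The lower bounds follow from a first moment estimate for the deleted loops that touch the cluster. For the upper bounds, we measure a partially explored cluster by its *charge*, the rate at which a critical continuation would reach a distant point. We show that a fixed fraction of the charge is lost on every scale beyond $\xi$.

### 2.1 Potential theory and large loops

Call a set *simple* if it is compact and has finitely many components. Its boundary is then finite. Let $X$ be cable Brownian motion, with law $\mathsf P_z$, and let $H_A$ be the hitting time of $A$. Events such as $\{H_A\le H_D\}$ and $\{X_{H_A}=y\}$ are understood to include $H_A<\infty$. We write $g_D$ for the Green function killed on $D$, $e_A$ for equilibrium measure, and $\operatorname{cap}$ for capacity. Boxes have positive integer radii.

We use standard random walk estimates [16, Chapters 4 and 6], which carry over to cables. If $A\subset B_r$ is simple, $y\in\partial A$ and $|z|\ge2r$, then
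$$\mathsf P_z(X_{H_A}=y)\asymp g(z)e_A(y),\qquad \lim_{z\to\infty}\frac{\mathsf P_z(X_{H_A}=y)}{g(z)}=e_A(y).\tag{2.1}$$
Moreover, $\operatorname{cap}B_r\asymp r^{2a}$, and $e_{B_r}(y)\ge c/r$ at each vertex with $|y|=r$. Every nonempty set has capacity at least $c$. A connected set containing a vertex has capacity comparable to that of its vertex set.

Let $\chi\ge0$ be a finitely supported function on $\mathbb Z^d$, extended linearly to the cables, and let $\Delta\chi(z)=\sum_{y\sim z}(\chi(y)-\chi(z))$. If $\chi=1$ on $A$ and $\chi(y)=0$, Dynkin's formula at time $H_A\wedge H_D$ gives
$$\mathsf P_y(H_A\le H_D)\le\sum_{z\in\mathbb Z^d}|\Delta\chi(z)|\,g_D(y,z).\tag{2.2}$$

For a box $Q$ of radius $\ell$, put
$$\theta_K(Q)=\ell^{-2a}\operatorname{cap}(K\cap Q).$$
Let $\mathfrak B_\ell$ be the family of boxes of radius $\ell$ with centres in $\ell\mathbb Z^d$.

**Lemma 2.1.** *For every simple $K$, every box $Q$ of radius $\ell$, every integer $k\ge1$ and every point $y$,*
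$$\theta_K(Q)\Bigl[\mathsf P_y(H_{kQ}\le H_K)+\ell^{-2}\sum_{z\in kQ}g_K(y,z)\Bigr]\le C_k\,\mathsf P_y\bigl(X_{H_K}\in(k+1)Q\bigr).\tag{2.3}$$

*Proof.* Consider the successive passages of $X$ from $kQ$ to the boundary of $(k+1)Q$. Let $n$ be the expected number that start no later than $H_K$. Each passage has expected total local time at most $C_k\ell^2$ at the vertices of $kQ$. Hence the bracket is at most $C_kn$.

The Green function killed on the boundary of $(k+1)Q$ is at least $c_k\ell^{-2a}$ on $kQ\times Q$. By the last-exit decomposition, each passage hits $K$ with conditional probability at least $c_k\theta_K(Q)$. At most one of the counted passages hits $K$, and then $X_{H_K}\in(k+1)Q$. The probability on the right of (2.3) is therefore at least $c_k\theta_K(Q)n$. $\square$

We will sum (2.3) over families of boxes with bounded overlap. In particular, for $K_1\subset K$,
$$\sum_{z:\,B(z,3)\cap K_1\ne\varnothing}\mathsf P_y(H_{B(z,3)}\le H_K)\le C\,\mathsf P_y\bigl(\operatorname{dist}(X_{H_K},K_1)\le9\bigr).\tag{2.4}$$

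The next estimates are standard; compare [8].

**Lemma 2.2.** *Let $A\subset B_r$ and $A'\subset B(x,r)$ be simple. If $R\ge2r$ and $|x|\ge5r$, then*
$$\widetilde\nu(\gamma\text{ meets }A,\ \gamma\not\subset B_R)\asymp R^{-2a}\operatorname{cap}A,\tag{2.5}$$
$$\widetilde\nu(\gamma\text{ meets }A\text{ and }A')\asymp|x|^{-4a}\operatorname{cap}A\,\operatorname{cap}A'.\tag{2.6}$$
*For every simple $K$ and every box $Q$ of radius $\ell$,*
$$\widetilde\nu(\gamma\text{ meets }K\cap Q,\ \operatorname{diam}\gamma\ge\ell/4)\le C\theta_K(Q).\tag{2.7}$$

*Proof.* Let $T$ be the transition kernel on $\partial A$ obtained by running $X$ to $\partial B_R$, respectively to $A'$, and then back to $A$. The loop mass in question is $\sum_{n\ge1}n^{-1}\operatorname{tr}T^n$; see [18]. By (2.1), $T(y,y')$ is comparable to $R^{-2a}e_A(y')$, respectively to $|x|^{-4a}e_A(y')\operatorname{cap}A'$. Its row sums are at most $1-c$. The series is thus comparable to its first term, which gives (2.5) and (2.6).

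For large $\ell$, (2.7) follows from (2.5) by covering $Q$ with boundedly many boxes of radius $\lfloor\ell/32\rfloor$. For bounded $\ell$, the loop mass is bounded, and $\theta_K(Q)\ge c$ unless $K\cap Q$ is empty. $\square$

### 2.2 Critical connections outside a simple set

For simple $D$, let $\mathbb P^D$ be the law of the critical soup *off* $D$, which consists of the loops avoiding $D$. We use the following results of Lupu [19]. The clusters are bounded, and they are the sign clusters of a free field $\varphi$ with covariance $g_D$. The occupation field is $\varphi^2/2$, so $|\varphi_z|$ is an increasing function of the soup. Given $|\varphi|$, the clusters have independent symmetric signs. In particular,
$$\mathbb P^D(y\leftrightarrow z)=\frac2\pi\arcsin\frac{g_D(y,z)}{\sqrt{g_D(y,y)g_D(z,z)}}.\tag{2.8}$$

For simple $A$, let $\mathcal C(A)$ be the closure of the union of $A$ and the clusters meeting it. Given $\mathcal C(A)$ and the loops meeting it, the remaining loops form a soup off $D\cup\mathcal C(A)$. The same Markov property holds when clusters are formed from a Poisson subcollection of the loops. We also use the Harris inequality and the Mecke formula for Poisson processes [15].

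Splitting according to the radius of the cluster gives, for $\alpha\le1/2$,
$$\mathbb E_\alpha\operatorname{cap}(\mathcal C(0)\cap B_R)\le C+C\sum_{1\le2^j\le R}2^{2aj}\pi_\alpha(2^j)\le CR^a.\tag{2.9}$$

Define
$$u_A^D(z)=\sqrt{\pi/2}\;\mathbb E^D\bigl[|\varphi_z|;\,z\leftrightarrow A\bigr].$$
This function is bounded by a constant and increases with $A$. Enumerate $\partial A=\{y_1,\dots,y_n\}$, and put
$$D_i=D\cup\mathcal C(y_1)\cup\dots\cup\mathcal C(y_{i-1}),\qquad F_i(z)=\frac{g_{D_i}(z,y_i)}{\sqrt{g_{D_i}(y_i,y_i)}},$$
with $F_i=0$ if $y_i\in D_i$. Since
$$F_i(z)=\sqrt{g_{D_i}(y_i,y_i)}\;\mathsf P_z(H_{y_i}<H_{D_i}),$$
each $F_i(z)$ is a decreasing function of the soup.

**Lemma 2.3.** *For $z$ outside the interior of $A$,*
$$u_A^D(z)=\sum_i\mathbb E^DF_i(z),\tag{2.10}$$
$$\sqrt{g_D(z,z)}\;\mathbb P^D(z\leftrightarrow A)\le u_A^D(z)\le\frac\pi2\sqrt{g_D(z,z)}\;\mathbb P^D(z\leftrightarrow A).\tag{2.11}$$
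*If $A'\supset A$ is simple, then*
$$u_A^D(z)\le\mathsf E_z\bigl[u_A^D(X_{H_{A'}});\,H_{A'}<H_D\bigr].\tag{2.12}$$

*Proof.* For a single point $y$, the independence of signs gives
$$\mathbb E^D[|\varphi_z|;z\leftrightarrow y]=\mathbb E^D[\varphi_z\operatorname{sgn}\varphi_y]=\sqrt{2/\pi}\,\frac{g_D(z,y)}{\sqrt{g_D(y,y)}}.$$
Decompose according to the first $i$ with $z\leftrightarrow y_i$, and apply this identity off $D_i$. This proves (2.10).

The same decomposition, together with (2.8), $\arcsin t\ge t$ and $g_{D_i}\le g_D$, gives the upper bound in (2.11). The lower bound is the Harris inequality. Finally, each $F_i$ satisfies (2.12) with equality when $H_D$ is replaced by $H_{D_i}\le H_D$. $\square$

**Lemma 2.4.** *If $Q$ is a box of radius $\ell$ and $A\cap3Q=\varnothing$, then*
$$\mathbb P^D(A\leftrightarrow Q)\le C\ell^{-a-2}\sum_{z\in3Q}u_A^D(z).\tag{2.13}$$

*Proof.* Let $D'$ be simple and let $y\notin3Q\cup D'$. By (2.11) and (1.1), $u_Q^{D'}\le C\ell^{-a}$ on the boundary of $2Q$. Thus (2.12) gives
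$$u_Q^{D'}(y)\le C\ell^{-a}\,\mathsf P_y(H_{2Q}<H_{D'}).$$
Apply (2.2) with a cutoff $\chi$ that equals one on $2Q$, vanishes outside the interior of $3Q$, and satisfies $|\Delta\chi|\le C\ell^{-2}$. Using (2.11) again, we obtain
$$\mathbb P^{D'}(y\leftrightarrow Q)\le C\ell^{-a-2}\sum_{z\in3Q}\frac{g_{D'}(y,z)}{\sqrt{g_{D'}(y,y)}}.$$
If $A\leftrightarrow Q$, then for some $i$ the point $y_i$ is connected to $Q$ off $D_i$. Take $(y,D')=(y_i,D_i)$, sum over $i$, and use (2.10). $\square$

Cover $\partial B_R$ by boundedly many boxes of radius $\lfloor R/7\rfloor$ centred on it. For $R\ge7$ and $A\subset B_{R/2}$, this gives
$$\mathbb P^D(A\leftrightarrow B_R^c)\le CR^{-a-2}\sum_{R/2<|z|\le2R}u_A^D(z).\tag{2.14}$$
Next apply (2.13) with $Q=B_r$, taking for $A$ either $\partial B_R$ or a vertex $w$. Since $d=2a+2$, we get for $R,|w|\ge6r$ that
$$\mathbb P_{1/2}(B_r\leftrightarrow B_R^c)\le C(r/R)^a,\qquad\mathbb P_{1/2}(B_r\leftrightarrow w)\le Cr^ag(w).\tag{2.15}$$

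### 2.3 The charge of a source

For simple $D$ and $S$, define the *charge*
$$W(D,S)=\lim_{w\to\infty}\frac{u_S^D(w)}{g(w)},$$
where $w$ runs through the vertices. Use the notation $y_i,D_i,F_i$ with $A=S$. By (2.1), the limits $f_i=\lim_wF_i(w)/g(w)$ exist and are at most $C$. Dominated convergence shows that $W(D,S)$ exists and equals $\sum_i\mathbb E^Df_i$.

**Lemma 2.5.** *There is a power of two $\Lambda_0\ge16$ with the following property. Let $S\subset B_r$ and $W=W(D,S)$.*

*(i) $W\le Cr^a$.*

*(ii) If $D\subset B_r$ and $R\ge\Lambda_0r$, then $\mathbb P^D(S\leftrightarrow B_R^c)\le CWR^{-a}$.*

*(iii) For $t\ge1$, $\ \mathbb P^D(\operatorname{cap}\mathcal C(S)\ge t)\ge cW/(\sqrt t+r^a)$.*

*Proof.* Part (i) follows from (2.11) and (2.15).

For (ii), fix an integer $m\in(R/2,2R]$, and let $G$ be the event that $B_r$ is not connected to $B_{m-1}^c$. By (2.15), $\mathbb P^D(G)\ge1/2$ if $\Lambda_0$ is large. On $G$ we have $D_i\subset B_{m-1}$, so for $|w|>m$,
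$$F_i(w)=\sum_{|z|=m}\mathsf P_w(X_{H_{B_m}}=z)F_i(z).$$
Both $\mathbf 1_G$ and $F_i(z)$ are decreasing. Apply the Harris inequality, sum over $i$, divide by $g(w)$ and let $w\to\infty$. This gives
$$W\ge\frac12\sum_{|z|=m}e_{B_m}(z)u_S^D(z)\ge\frac cR\sum_{|z|=m}u_S^D(z).$$
Summing over $m$ and applying (2.14) proves (ii).

For (iii), we use the exploration martingale of [9, 20], which also underlies the capacity law in [10]. Condition on $D_i$, with $y_i\notin D_i$. Reveal $\varphi_{y_i}$, and then explore the sign cluster of $y_i$ continuously. During the exploration, the conditional mean of $\varphi_w$ is a continuous martingale. Its quadratic variation is the decrease in the conditional variance of $\varphi_w$. It starts from $F_i(w)Z$, where $Z$ is standard normal, and ends at zero unless the cluster contains $w$.

Outside that exceptional event, $g_{D_i}(w,w)-g_{D_{i+1}}(w,w)$ is therefore at least the time at which a Brownian motion started from $F_i(w)Z$ hits zero. This time has the law of $F_i(w)^2Z^2/Z'^2$, with $Z'$ an independent standard normal variable. By (2.1), $g(w,w)-g_A(w,w)\sim g(w)^2\operatorname{cap}A$ for simple $A$. Letting $w\to\infty$, we obtain
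$$\mathbb P^D\bigl(\operatorname{cap}D_{i+1}-\operatorname{cap}D_i\ge t\,\big|\,D_1,\dots,D_i\bigr)\ge\frac2\pi\arctan\frac{f_i}{\sqrt t}\ge\frac{cf_i}{\sqrt t}.$$

Let $I$ be the first index at which the increment is at least $t$, with $I=\infty$ if there is none. Then
$$\sum_i\mathbb E^D[f_i;I\ge i]\le C\sqrt t\;\mathbb P^D(I<\infty).$$
By the Markov property and (i),
$$\sum_i\mathbb E^D[f_i;I<i]=\mathbb E^D[W(D_{I+1},S);I<\infty]\le Cr^a\,\mathbb P^D(I<\infty).$$
Add these bounds. Since $I<\infty$ implies $\operatorname{cap}\mathcal C(S)\ge t$ by subadditivity, (iii) follows. $\square$

### 2.4 Restoring the deleted loops

*Proof of Proposition 1.3.* Let $K$ be the closure of the union of the retained clusters meeting $A$. With probability at least $c$, a single retained loop covers $B_2$. The Harris inequality therefore gives
$$\mathbb P(K\cap B_1\ne\varnothing)\le C\,\mathbb P_\alpha(0\leftrightarrow A).$$

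Now condition on $K$, and suppose that $K\cap B_1=\varnothing$. Then $g_K(0,0)\ge c$. In a chain of critical loops from $0$ to $A$, the first loop that meets $K$ must be a deleted loop. The conditional probability of such a chain is thus at most $\varepsilon J$, where
$$J=\int\mathbf 1_{\{\gamma\cap K\ne\varnothing\}}\,\mathbb P^K(\gamma\leftrightarrow0)\,\widetilde\nu(d\gamma).$$
It remains to show that $J\le C$.

**Loops of diameter at least $1/4$.** For $\ell=1,2,4,\dots$, consider loops with diameter in $[\ell/4,\ell)$. Each of them meets $K$ in some $Q\in\mathfrak B_\ell$ and lies in $2Q$. For a given $Q$, their mass is at most $C\theta_K(Q)$, by (2.7).

By (2.13) and (2.3), the boxes with $0\notin6Q$ contribute at most
$$C\ell^{-a-2}\sum_{Q\in\mathfrak B_\ell}\theta_K(Q)\sum_{z\in6Q}g_K(0,z)\le C\ell^{-a}.$$
For the other boxes, the loop must meet $\mathcal C(0)\cap B_{8\ell}$. By (2.7) and (2.9), their contribution is also at most $C\ell^{-a}$. These bounds are summable over dyadic $\ell$.

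**Smaller loops.** Consider loops with diameter in $[t/2,t)$, where $t=1/4,1/8,\dots$. A loop contained in $K$ contributes nothing, so we may assume that the loop contains a point $v\in\partial K$. Each edge has at most two such points, since every component of $K$ contains a vertex.

The loop lies in the ball $U_v$ of path radius $2t$ about $v$, and it leaves the ball of path radius $t/5$. The mass of such loops through $v$ is the logarithm of the ratio of the Green functions at $(v,v)$ of these two balls. It is therefore at most $C$.

The ball $U_v$ does not contain $0$ and has boundedly many boundary points $y$. Each of them satisfies $g_K(y,y)\le Ct$. By (2.8),
$$\mathbb P^K(U_v\leftrightarrow0)\le C\sum_{y\in\partial U_v}\sqrt{g_K(y,y)}\;\mathsf P_0(H_y<H_K)\le C\sqrt t\;\mathsf P_0(H_{U_v}<H_K).$$
By (2.4), the sum over $v$ is at most $C\sqrt t$. This is summable over dyadic $t$. $\square$

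Let $K_R$ be the closure of the cluster of the origin formed by the retained loops contained in $B_R$. Let $K_R^x$ be the analogous set for $x$ and $B(x,R)$.

*Proof of the lower bounds in Theorem 1.1.* We first show that
$$\mathbb E\operatorname{cap}K_R\ge c\,(R\wedge\xi)^a.\tag{2.16}$$
This is immediate when $R\wedge\xi$ is bounded, so we assume it is large. Put
$$\kappa_\alpha(r)=\mathbb E_\alpha\operatorname{cap}(\mathcal C_0\cap B_r\cap\mathbb Z^d).$$
Apply Lemma 2.5(iii) with $S=\{0\}$ and $t=\delta r^{2a}$. For a small constant $\delta$ and large $r$, its lower bound exceeds $2\pi_{1/2}(r)$. It follows that $\kappa_{1/2}(r)\ge cr^a$.

Let $A$ be the set of vertices of $B_r$ visited by an independent Brownian motion started on $\partial B_{2r}$. Averaging Proposition 1.3 over $A$ and using (2.1) gives
$$\kappa_{1/2}(r)\le C\kappa_\alpha(r)+C\varepsilon r^{2a}.$$
Hence $\kappa_\alpha(r)\ge cr^a$ for $r\le c\xi$. If $\mathcal C_0\subset B_R$, then $K_R$ is the closure of $\mathcal C_0$. Therefore
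$$\mathbb E\operatorname{cap}K_R\ge\kappa_\alpha(r)-Cr^{2a}\pi_{1/2}(R).$$
Taking $r$ to be a small constant multiple of $R\wedge\xi$ proves (2.16).

Loops that leave $B_{2R}$ are independent of $K_R$. By (2.5) and (2.16),
$$\pi_\alpha(2R)\ge cR^{-2a}(R\wedge\xi)^a.$$
For $|x|\ge5$, take $R=\lfloor|x|/5\rfloor$. The sets $K_R$ and $K_R^x$ are independent of each other and of the loops meeting both boxes. By (2.6) and (2.16),
$$p_\alpha(x)\ge c|x|^{-4a}(|x|\wedge\xi)^{2a}.$$
The same bound is immediate for smaller $|x|$. Together with (1.1) and monotonicity in $R$, these estimates give the lower bounds. $\square$

### 2.5 Pivotal loops

Let $\mathcal C_\alpha(S)$ be defined like $\mathcal C(S)$, using only retained loops. The symbol $\leftrightarrow$ and the field $\varphi$ refer in this subsection to the critical soup off $D$. For a random variable $Y$ and a vertex $w$, write
$$\widehat{\mathbb E}_w[Y]=\frac{\sqrt{\pi/2}\;\mathbb E^D[|\varphi_w|Y]}{g(w)}.$$
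Thus $\widehat{\mathbb E}_w[\mathbf 1_{\{S\leftrightarrow w\}}]\to W(D,S)$. The next proposition states that a fixed fraction of this charge is lost within one range of scales.

**Proposition 2.6.** *There are a power of two $\Lambda\ge\Lambda_0$ and $c_0\in(0,1)$ such that, for every integer $r\ge\xi$ and all simple $D,S\subset B_r$,*
$$\liminf_{w\to\infty}\widehat{\mathbb E}_w\bigl[\mathbf 1_{\{S\leftrightarrow w,\ \mathcal C_\alpha(S)\subset B_{\Lambda r}\}}\bigr]\ge c_0W(D,S).$$

We need two estimates for small sources near a killing set. By (2.12) and (2.4), if $K_1\subset K$, then
$$\sum_{z:\,B(z,3)\cap K_1\ne\varnothing}u^K_{B(z,3)}(y)\le C\,\mathsf P_y\bigl(\operatorname{dist}(X_{H_K},K_1)\le9\bigr).\tag{2.17}$$
Moreover, for every box $Q$ of radius $\ell$,
$$\sum_{z\in Q:\,B(z,3)\cap K\ne\varnothing}\mathbb P^K\bigl(B(z,3)\leftrightarrow(14Q)^c\bigr)\le C\ell^a\theta_K(4Q).\tag{2.18}$$
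To see this, replace $K$ by $K'=K\cap4Q$, which can only increase the probabilities. By (2.14) and (2.17), the sum is at most
$$C\ell^{-a-2}\sum_{y\in28Q\setminus7Q}\mathsf P_y(H_{K'}<\infty)\le C\ell^{d-a-2}\theta_K(4Q),$$
and $d-a-2=a$.

*Proof of Proposition 2.6.* Put $W=W(D,S)$, $s=\Lambda_0r$ and $R=\Lambda_1s$, where the power of two $\Lambda_1$ is chosen below. We will take $\Lambda=\Lambda_0\Lambda_1$.

For a vertex $z$ with $|z|\ge s+4$, let $\Gamma_z$ be the set of loops that cover $B(z,2)$ and stay at distance less than three from $z$. These sets are disjoint and have the same finite positive mass. Their loops avoid $D$.

Fix a distant vertex $w$. Call a loop of the critical soup *pivotal* if it belongs to some $\Gamma_z$, if $S\leftrightarrow w$, and if $\mathcal C(S)\subset B_R$ after its removal. Let $N$ be the number of pivotal loops.

**First moment.** Write $\mathcal C=\mathcal C(S)$. The Mecke formula and the Markov property give
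$$\widehat{\mathbb E}_wN=\frac1{2g(w)}\,\mathbb E^D\Bigl[\mathbf 1_{\{\mathcal C\subset B_R\}}\sum_z\int_{\Gamma_z}\mathbf 1_{\{\gamma\cap\mathcal C\ne\varnothing\}}\,u_\gamma^{D\cup\mathcal C}(w)\,\widetilde\nu(d\gamma)\Bigr].$$
If $B(z,2)$ meets $\mathcal C$, then every $\gamma\in\Gamma_z$ meets $\mathcal C$, and
$$u_\gamma^{D\cup\mathcal C}(w)\ge u_{\{z\}}^{D\cup\mathcal C}(w)\ge c\,g_{D\cup\mathcal C}(w,z).$$
Apply (2.2), with $\chi$ the indicator of the endpoints of the edges meeting $\mathcal C\setminus B_{2s}$. It shows that the sum over $z$ is at least
$$c\,\mathsf P_w\bigl(X_{H_{D\cup\mathcal C}}\in\mathcal C\setminus B_{2s}\bigr)\ge c\bigl[\mathsf P_w(H_{\mathcal C}<\infty)-\mathsf P_w(H_{B_{2s}}<\infty)\bigr].$$
After division by $g(w)$, the last bracket tends to $\operatorname{cap}\mathcal C-\operatorname{cap}B_{2s}$. By Lemma 2.5,
$$\mathbb P^D\bigl(\operatorname{cap}\mathcal C\ge2\operatorname{cap}B_{2s},\ \mathcal C\subset B_R\bigr)\ge cWs^{-a}-CWR^{-a}.$$
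Fix $\Lambda_1$ so large that the second term is at most half of the first. Fatou's lemma then gives
$$\liminf_{w\to\infty}\widehat{\mathbb E}_wN\ge cWs^a.\tag{2.19}$$

**Second moment.** Take two pivotal loops, and let $\mathcal C$ now denote $\mathcal C(S)$ after removing both. One of them, say $\gamma_1$, meets $\mathcal C$. Let $\mathcal C'$ be the set $\mathcal C(\gamma_1)$ formed from the remaining loops off $D\cup\mathcal C$. Since the other loop $\gamma_2$ is pivotal, $\mathcal C\cup\mathcal C'\subset B_R$. Also $\gamma_2$ meets $\mathcal C\cup\mathcal C'$, and it is connected to $w$ off $D\cup\mathcal C\cup\mathcal C'$. It cannot meet $\mathcal C$, because $\gamma_1$ is pivotal. Hence it meets $\mathcal C'$.

Apply the Mecke formula to the pair, and condition successively on $\mathcal C$ and $\mathcal C'$. Let $\omega=X[0,H_{\mathcal C}]$ for an independent Brownian motion started at $w$. By (2.17) with $K_1=\mathcal C'$, the integral over $\gamma_2$ is at most $C\,\mathsf P_w(\operatorname{dist}(\omega,\mathcal C')\le9)$.

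If $\gamma_1\in\Gamma_z$, then $B(z,3)$ meets $\mathcal C$, which forces $\mathcal C\not\subset B_s$. Since $\mathcal C'\subset B_R$, only vertices $z$ within distance $2R+9$ of $\omega$ can contribute. Consequently
$$\widehat{\mathbb E}_w[N(N-1)]\le\frac C{g(w)}\,\mathbb E^D\bigl[\mathbf 1_{\{\mathcal C\subset B_R,\ \mathcal C\not\subset B_s\}}\,\mathsf E_w\Sigma\bigr],\tag{2.20}$$
where
$$\Sigma=\sum_{\substack{z:\,B(z,3)\cap\mathcal C\ne\varnothing\\ \operatorname{dist}(z,\omega)\le2R+9}}\mathbb P^{\mathcal C}\bigl(B(z,3)\leftrightarrow\{y:\operatorname{dist}(y,\omega)\le9\}\bigr).$$

Assign to $z$ the scale $\ell=1$ if $\operatorname{dist}(z,\omega)<40$. Otherwise assign the dyadic scale $\ell\ge2$ with $20\ell\le\operatorname{dist}(z,\omega)<40\ell$. If $z\in Q\in\mathfrak B_\ell$, then $\omega$ meets $44Q$. For $\ell\ge2$, the connection in $\Sigma$ must also leave $14Q$. Use (2.18) for $\ell\ge2$, and bound the probabilities by one for $\ell=1$. This yields
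$$\mathsf E_w\Sigma\le C\sum_{\ell\le R}\ell^a\sum_{Q\in\mathfrak B_\ell}\theta_{\mathcal C}(4Q)\,\mathsf P_w(H_{44Q}\le H_{\mathcal C}),$$
where the first sum is over dyadic $\ell$. By (2.3), the inner sum is at most $C\,\mathsf P_w(H_{\mathcal C}<\infty)\le CR^{2a}g(w)$. Thus $\mathsf E_w\Sigma\le CR^{3a}g(w)$.

Lemma 2.5(ii) bounds the probability of $\mathcal C\not\subset B_s$ by $CWs^{-a}$. Since $R/s$ is a fixed constant, (2.20) becomes
$$\widehat{\mathbb E}_w[N(N-1)]\le CWs^{2a}.\tag{2.21}$$

**Deletion.** The event in the proposition occurs if some pivotal loop is deleted. Put $t=\delta s^{-a}$ with $0<\delta\le1$. Since $s\ge\xi$, we have $t\le\varepsilon$. Given the critical soup, a pivotal loop is deleted with probability
$$1-(1-2\varepsilon)^N\ge1-(1-t)^N\ge tN-t^2N(N-1).$$
By (2.19) and (2.21), the lower limit in the proposition is at least $(c\delta-C\delta^2)W$. A small constant $\delta$ completes the proof. $\square$

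### 2.6 Iteration over scales

Let $S_R$ be the union of the retained loops that meet $K_R$ and are not contained in $B_R$. There are finitely many of them, because $K_R$ is almost surely at positive distance from $\partial B_R$. Given $K_R$ and the retained loops meeting it, the loops avoiding $K_R$ form a critical soup off $K_R$ with independent deletion marks. The retained cluster of the origin leaves $B_R$ exactly when $S_R\ne\varnothing$.

For dyadic $R\ge1$, define
$$q(R)=\mathbb E\,W(K_R,S_R),\qquad b(R)=R^a\pi_\alpha(R),\qquad m(R)=R^{-a}\,\mathbb E\operatorname{cap}K_R.$$

**Lemma 2.7.** *We have $q(R)\le C$ and $b(R)\le C$ for all dyadic $R$. If $R\ge\xi$, $\lambda\ge2$ is dyadic and $R'=\Lambda\lambda R$, then*
$$q(R')\le(1-c_0)q(R)+C\lambda^{-a}m(R),\tag{2.22}$$
$$b(R')\le Cq(R)+C\lambda^{-a}m(R).\tag{2.23}$$
*The constants do not depend on $\lambda$.*

*Proof.* The bound on $b$ follows from (1.1). If $S_R$ is connected to $w$ by critical loops off $K_R$, then $0\leftrightarrow w$ in the full critical soup. Discarding loops can only decrease $|\varphi_w|$. Hence
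$$\mathbb E\,u_{S_R}^{K_R}(w)\le u_{\{0\}}^{\varnothing}(w)\le Cg(w),$$
and Fatou's lemma gives $q(R)\le C$.

We compare the radii $R$ and $R'$ in the same way. Suppose that $S_{R'}$ is connected to $w$ by critical loops off $K_{R'}$, where $w\notin B_{R'}\cup S_R$. Join $0$ to $S_{R'}$ by retained loops, and continue along this connection. The last loop of the resulting chain that meets $K_R$ is retained and belongs to $S_R$. Thus $S_R$ is connected to $w$ by critical loops off $K_R$. Moreover, $S_{R'}\ne\varnothing$ implies that $\mathcal C_\alpha(S_R)$, formed off $K_R$, is not contained in $B_{R'}$.

Apply Proposition 2.6 with $r=\lambda R$, and use Fatou's lemma again. We obtain
$$\mathbb E\bigl[W(K_{R'},S_{R'})\,\big|\,K_R,S_R\bigr]\le\bigl(1-c_0\mathbf 1_{\{S_R\subset B_{\lambda R}\}}\bigr)W(K_R,S_R).\tag{2.24}$$
For $\ell\ge2R$, (2.5) gives
$$\mathbb P(S_R\not\subset B_\ell)\le C\ell^{-2a}R^am(R).\tag{2.25}$$
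Split according to the dyadic radius of $S_R$, and apply Lemma 2.5(i):
$$\mathbb E\bigl[W(K_R,S_R);\,S_R\not\subset B_{\lambda R}\bigr]\le C\sum_{j\ge0}(2^j\lambda R)^{-a}R^am(R)\le C\lambda^{-a}m(R).$$
Together with (2.24), this proves (2.22).

On $\{S_R\subset B_{\lambda R}\}$, bound the retained continuation by the critical one and use Lemma 2.5(ii). This gives
$$\pi_\alpha(R')\le\mathbb P(S_R\not\subset B_{\lambda R})+C(R')^{-a}q(R).$$
Now (2.25) proves (2.23). $\square$

*Proof of the upper bounds in Theorem 1.1.* Let $C_1\ge1$ be an upper bound for the constants in Lemma 2.7, and put $A_1=2C_1$ and $A_2=4C_1A_1$. We claim that, for a suitable $\eta\in(0,a/2]$ and all dyadic $R$,
$$q(R)\le A_1(\xi/R)^\eta,\qquad b(R)\le A_2(\xi/R)^\eta.\tag{2.26}$$
If the second bound holds up to radius $R$, then (2.9) gives
$$m(R)\le CR^{-a}+C\sum_{2^j\le R}(2^j/R)^ab(2^j)\le C_2A_2(\xi/R)^\eta.\tag{2.27}$$
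The constant $C_2$ is uniform over $\eta\le a/2$.

Choose $\lambda$ so that $C_1C_2A_2\lambda^{-a}\le c_0A_1/2$, and put $M=\Lambda\lambda$. Then choose $\eta\le a/2$ so that $M^\eta(1-c_0/2)\le1$. In particular, $M^\eta\le2$, so (2.26) holds for $R\le M\xi$.

Suppose that $R>\xi$ and that (2.26) holds up to radius $R$. By (2.22), (2.23) and (2.27),
$$q(MR)\le(1-c_0/2)A_1(\xi/R)^\eta,\qquad b(MR)\le(C_1+1)A_1(\xi/R)^\eta\le\tfrac12A_2(\xi/R)^\eta.$$
Thus (2.26) holds at radius $MR$, and the claim follows by induction. With (1.1) and monotonicity in $R$ and $\alpha$, it proves the upper bound in (1.2).

For (1.3), we may assume $|x|\ge5$. Let $R$ be the largest dyadic integer not exceeding $|x|/5$, and condition on the independent sets $K_R$ and $K_R^x$. A connection from $0$ to $x$ requires a loop that meets $K_R$ and leaves $B_R$. It also requires a loop that meets $K_R^x$ and leaves $B(x,R)$. Either some loop meets both sets, or the two requirements are met by disjoint, and hence independent, classes of loops. By (2.6), (2.26) and (2.27),
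$$p_\alpha(x)\le\pi_\alpha(R)^2+CR^{-2a}m(R)^2\le C|x|^{-2a}(\xi/|x|)^{2\eta}.$$
Since also $p_\alpha\le p_{1/2}$, this completes the proof. $\square$

### 2.7 Cluster sizes

*Proof of Corollary 1.2.* Part (i) follows from (1.1) and (1.2), by summing the tail in the case of the moments. Part (iii) follows by summing the lower bound in (1.3) over $|x|\le\xi$.

For the upper bound in (ii), take $R=\lceil n^{1/(a+2)}\rceil$. Since $2\eta<2$, Theorem 1.1 and Markov's inequality give
$$\mathbb P_\alpha(|\mathcal C_0|\ge n)\le\pi_\alpha(R)+\frac1n\sum_{x\in B_R}p_\alpha(x)\le CR^{-a}\Bigl(1\wedge\frac\xi R\Bigr)^\eta.$$
This is the stated bound, because $n_*=\xi^{a+2}$.

For the lower bound, let $2\le R\le\xi$, and let $Y$ be the number of vertices of $\mathcal C_0$ in $B_{2R}\setminus B_R$. By Theorem 1.1,
$$\mathbb E_\alpha Y\ge cR^2,\qquad\mathbb P_\alpha(Y>0)\le CR^{-a}.$$
We bound the second moment at criticality. With $\mathcal C=\mathcal C(0)$, the Harris inequality and the Markov property of the field give
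$$c\,\mathbb P_{1/2}(x,y\in\mathcal C_0)\le\mathbb E_{1/2}[\varphi_x\varphi_y;\,x,y\in\mathcal C_0]=\mathbb E_{1/2}\bigl[g(x,y)-g_{\mathcal C}(x,y)\bigr].$$
The difference on the right equals $\mathsf E_x[g(X_{H_{\mathcal C}},y);H_{\mathcal C}<\infty]$. Its sum over $y\in B_{2R}$ is at most $CR^2\,\mathsf P_x(H_{\mathcal C}<\infty)$. For $|x|>R$, (1.1), (2.1) and (2.9) bound the expectation of this hitting probability by $CR^{-a}$. Summing over $x$ gives
$$\mathbb E_\alpha Y^2\le\mathbb E_{1/2}Y^2\le CR^{a+4}.$$

For a small constant $\delta$, the first two estimates imply $\mathbb E_\alpha[Y;Y\ge\delta R^{a+2}]\ge cR^2$. By Cauchy–Schwarz,
$$\mathbb P_\alpha(Y\ge\delta R^{a+2})\ge cR^{-a}.$$
Taking $R=2\vee\lceil(n/\delta)^{1/(a+2)}\rceil$ proves the lower bound for $n\le cn_*$. $\square$

## References

1. V. Betz, A. Drewitz, A. Klippel and C. Mönch. (Non-)coincidence of critical parameters for Poisson zoos and loop soup percolation on $\mathbb Z^d$, $d>4$, and $\mathbb T_d$, $d\ge3$. arXiv:2608.11198.
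2. Z. Cai and J. Ding. One-arm probabilities for metric graph Gaussian free fields below and at the critical dimension. arXiv:2406.02397.
3. Z. Cai and J. Ding. Quasi-multiplicativity and regularity for metric graph Gaussian free fields. Preprint, 2024.
4. Z. Cai and J. Ding. Separation and cut edge in macroscopic clusters for metric graph Gaussian free fields. Preprint, 2025.
5. Z. Cai and J. Ding. On the gap between cluster dimensions of loop soups on $\mathbb R^3$ and the metric graph of $\mathbb Z^3$. arXiv:2510.20526.
6. Z. Cai and J. Ding. Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.
7. Y. Chang, H. Du and X. Li. Percolation threshold for metric graph loop soup. *Bernoulli* 30 (2024).
8. Y. Chang and A. Sapozhnikov. Phase transition in loop percolation. *Probab. Theory Related Fields* 164 (2016), 979–1025.
9. J. Ding and M. Wirth. Percolation for level-sets of Gaussian free fields on metric graphs. *Ann. Probab.* 48 (2020), 1411–1435.
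10. A. Drewitz, A. Prévost and P.-F. Rodriguez. Cluster capacity functionals and isomorphism theorems for Gaussian free fields. *Probab. Theory Related Fields* 183 (2022), 255–313.
11. A. Drewitz, A. Prévost and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. *Invent. Math.* 232 (2023).
12. A. Drewitz, A. Prévost and P.-F. Rodriguez. Critical one-arm probability for the metric Gaussian free field in low dimensions. arXiv:2405.17417.
13. Y. Gao. On loop-soup clusters in three dimensions and higher. arXiv:2610.38510.
14. H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987), 109–156.
15. G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
16. G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.
17. G. F. Lawler and W. Werner. The Brownian loop soup. *Probab. Theory Related Fields* 128 (2004), 565–588.
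18. Y. Le Jan. *Markov Paths, Loops and Fields.* Lecture Notes in Mathematics 2026, Springer, 2011.
19. T. Lupu. From loop clusters and random interlacements to the free field. *Ann. Probab.* 44 (2016), 2117–2146.
20. T. Lupu and W. Werner. The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph. *Probab. Theory Related Fields* 171 (2018), 775–818.
21. C. Mönch. Loop soup percolation and boundary dimension on metric trees. arXiv:2610.12053.
22. Q. Vogel. Logarithmic corrections for four-dimensional loop percolation. arXiv:2611.06691.
23. A. Weinrib. Long-range correlated percolation. *Phys. Rev. B* 29 (1984), 387–395.
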